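# A path to infinity for all derivatives of an entire function: proof of Rubel's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every transcendental entire function has a path to infinity along which the function and all of its derivatives tend to infinity, faster than any power of the arc length. The existence of a common path was conjectured by Rubel. It was previously known for functions of finite order and for the Eremenko–Lyubich class.

## 1. Introduction

By Iversen's theorem, every non-constant entire function tends to infinity along some path. Rubel [3, pp. 595–596] asked whether, for transcendental entire $f$, the path can be chosen so that $f'$ also tends to infinity. Rubel's conjecture, as stated in [4, 6], is that one path serves for all derivatives. The best previous results concern the estimates

$$
\lim_{z\to\infty,\ z\in\Gamma}\frac{\log|f^{(j)}(z)|}{\log|z|}=+\infty,
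\qquad
\int_\Gamma |f^{(j)}(z)|^{-c}\,|dz|<\infty\quad\text{for all }c>0. \tag{1}
$$

- Lewis, Rossi and Weitsman [7] obtained (1) for every transcendental entire $f$, but only for $j=0$.
- Langley [4] obtained (1) for all $j$ on one path when $f$ has finite order.
- Langley [6] proved the conjecture for $f$ in the Eremenko–Lyubich class $\mathcal B$.

To my knowledge the general case has remained open, even for the pair $f,f'$; see the discussion in [6]. The related results [2, 8] concern sequences of points in plane domains. We remove all hypotheses on growth and singular values.

**Theorem 1.** *Let $f$ be a transcendental entire function. There is a path $\Gamma:[0,\infty)\to\mathbb C$, parametrised by arc length and tending to infinity, such that*

$$
\lim_{t\to\infty}\frac{\log|f^{(j)}(\Gamma(t))|}{\log t}=+\infty\qquad\text{for every }j\ge0 .
$$

*In particular, (1) holds on $\Gamma$ for every $j$.*

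**Method.** Our use of conformal maps resembles that in Langley's paper [5] on the Bank–Laine conjecture. He maps a half-plane conformally onto a region where a function is large. He then estimates an integral there, the Liouville transformation, by distortion bounds that do not depend on the shape of the region.

We apply similar bounds to the iterated integrals of $g=f^{(n)}$. Outside $\mathcal B$ there may be no logarithmic tract, so we uniformise bounded regions defined by inequalities on $g$ and its integrals. Lemma 4.1 shows that either $|f|$ can be increased substantially, or $|g|$ can be increased at a very small cost in $|f|$. These costs are summable, which permits an induction on $n$. As in [7], the path is assembled from pieces of controlled length. The rescaling is in the spirit of Wiman–Valiron theory and Zalcman's lemma.

## 2. Notation and local lemmas

The letters $C,c$ denote positive constants, which depend only on $n$ unless stated otherwise. For a point $t$ on a finite rectifiable path, $s(t)$ is the length from $t$ to the end.

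A *chain* consists of entire functions $G_0=g,G_1,\dots,G_n$, with $g$ non-constant and $G_{i+1}'=G_i$. *Rescaling* means replacing $G_i(z)$ by $a\rho^{-i}G_i(z_0+\rho z)$. For $i\geq1$, Taylor's formula at a point $z$ reads

$$
G_i(w)=P_i(w)+R_i(w),\qquad R_i(w)=\int_z^w g(t)\frac{(w-t)^{i-1}}{(i-1)!}\,dt,\qquad \deg P_i<i .
$$

Where $g(z)\ne0$, let $r(z)$ be the largest radius such that $|g(w)-g(z)|\le|g(z)|/2$ for $|w-z|\le r(z)$. This is a continuous function. Schwarz's lemma gives

$$
r(w)\ge \tfrac12 r(z)\ \text{ if }|w-z|\le \tfrac1{10}r(z),\qquad\text{and hence}\qquad r(w)\le\max\{2r(z),10|w-z|\}\ \text{ for all }w. \tag{2}
$$

Put

$$
V_i(z)=r(z)^i|g(z)|,\qquad M_i(z)=\max_{|w-z|\le r(z)}|G_i(w)|,
$$

with $r=0$ at zeros of $g$. Then

$$
M_i\ge|G_i|,\qquad M_i\ge V_i/i!,\qquad V_i=|g|^{1-i/n}V_n^{i/n}. \tag{3}
$$

A path ending at $z'$ is *$(n,\varepsilon)$-controlled with constant $C$* if its length is at most $C$ and, along it,

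$$
|g(t)|\le C\min\{s(t)^{-n-1/2},\ |g(z')|^{1+\varepsilon}\}.
$$

**Lemma 2.1.** *Let $n\ge1$ and $0<\varepsilon\le1/(10n^2)$. Suppose a path from $z$ to $z'$ is $(n-1,\varepsilon)$-controlled with constant $C_0$, and $|g(z')|\ge1$. Then, with $C=C(n,C_0)$,*

$$
|R_n|\le C\ \text{ on the path},\qquad |R_i(z')|\le C|g(z')|^{1-i/n}\quad(1\le i<n).
$$

*Proof.* We have $|R_i|\le\int|g|s^{i-1}ds$ on the path. For $i=n$ the integrand is $O(s^{-1/2})$. For $i<n$ the integral is $O(|g(z')|^{(1+\varepsilon)(1-i/(n-1/2))})$, and this exponent is at most $1-i/n$. ∎

**Lemma 2.2.** *Let $D$ be a closed disc of centre $z$ and radius $\rho\le r(z)$, and let $0<\eta<1$. For $0\le i\le n$, the set of $w\in D$ with $|G_i(w)|<c(n,\eta)\max_D|G_i|$ is covered by $i$ discs of radius $\eta\rho$.*

*Proof.* The case $i=0$ is clear. Rescale so that $\rho=g(z)=1$. A divided difference $G_i[w_0,\dots,w_i]$ at points of $D$ is an average of $g/i!$. Its modulus therefore lies between $1/(2\,i!)$ and $3/(2\,i!)$.

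Suppose $|G_i|\le m$ at $i+1$ points with mutual distances at least $\eta$. The lower bound gives $m\ge c(n,\eta)$. The upper bound and interpolation at $i$ of these points give $\max_D|G_i|\le C(n,\eta)(m+1)\le C'(n,\eta)m$. So the set in question contains no $i+1$ such points. ∎

In particular, if $g(z)\neq0$ we can choose a *generic point* $z^*$ with $|z^*-z|\le r(z)/10$ and $|G_i(z^*)|\ge cM_i(z)$ for $0\le i\le n$.

The next lemma allows us to work with $M_i$ in place of $|G_i|$.

**Lemma 2.3.** *Let $\gamma:[0,\ell]\to\mathbb C$ be parametrised by arc length, and let $a>0$. Suppose, for $0\le i\le n$, that $M_i(\gamma(t))\ge a(1+t)^i$ for all $t$, and $|G_i(\gamma(t))|\ge a(1+t)^i$ for $t=0,\ell$. Then there is a path $\Gamma$ with the same endpoints and length at most $C\ell$ such that, in its arc length parametrisation, $|G_i(\Gamma(t))|\ge ca(1+t)^i$ for $0\le i\le n$.*

*Proof.* Put $\rho(t)=\min\{r(\gamma(t)),t,\ell-t\}$. By (2), we can partition $(0,\ell)$ by points $t_k$, $k\in\mathbb Z$, with $c\rho(t_k)\le t_{k+1}-t_k\le\rho(t_k)/20$. Let $D_k$ be the closed disc of centre $\gamma(t_k)$ and radius $\rho(t_k)$.

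Then $\max_{D_k}|G_i|\ge ca(1+t_k)^i$. This is immediate unless $\rho(t_k)=t_k$. In that case use $\gamma(0)\in D_k$, together with Cauchy's estimate and $|g(\gamma(t_k))|\ge 2a/3$.

By Lemma 2.2, all the bounds $|G_i|\ge ca(1+t_k)^i$ hold in $D_k$ outside finitely many discs of total radius at most $\rho(t_k)/1000$. After merging, these discs are disjoint. Choose $w_k$ within $\rho(t_k)/20$ of $\gamma(t_k)$, outside the exceptional discs of $D_{k-1}$ and $D_k$. Join $w_k$ to $w_{k+1}$ by a segment with detours around the exceptional discs of $D_k$. This piece has length at most $C(t_{k+1}-t_k)$. The pieces, together with the two endpoints, form $\Gamma$. ∎

## 3. Uniform conformal estimates

Let $\varphi$ map the unit disc $\mathbb D$ conformally onto a plane domain $W$, and put $d(\zeta)=\operatorname{dist}(\varphi(\zeta),\partial W)$. Let $\gamma_\theta$ be the image of the radius ending at $e^{i\theta}$.

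Measure on the unit circle is normalised to have total mass 1. A dyadic arc $I$ of generation $k\ge0$ has $|I|=2^{-k}$. We write $\zeta_I$ for its midpoint multiplied by $1-|I|$. The following estimates hold with absolute constants.

**(C1)** (Koebe; see [10].) The quantity $d(\zeta)$ is comparable to $(1-|\zeta|)|\varphi'(\zeta)|$. If $I\subset J$ are dyadic and $|I|\ge 2^{-b}|J|$, then $d(\zeta_I)\ge c4^{-b}d(\zeta_J)$, and $|\varphi-\varphi(\zeta_J)|\le C4^bd(\zeta_J)$ on the disc $D(\zeta_I,|I|/2)$.

**(C2)** If $W\subset D(0,R)$ and $\delta\le1/2$, the part of $\gamma_\theta$ with $1-|\zeta|\le\delta$ has length at most $\lambda$, outside a set of $\theta$ of measure $C\delta R^2/\lambda^2$. This follows from the Cauchy–Schwarz inequality and the area formula.

**(C3)** For $\lambda\ge1$, the part of $\gamma_\theta$ with $1-|\zeta|\le|I|$ has length at most $\lambda d(\zeta_I)$, for all $\theta\in I$ outside a set of measure $C\lambda^{-1/4}|I|$.

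To see this, recall Prawitz's theorem [10]: a univalent $\psi$ on $\mathbb D$ with $\psi(0)=0$ satisfies $\|\psi\|_{H^{1/3}}\le C|\psi'(0)|$. Move $\zeta_I$ to $0$ by an automorphism and apply the non-tangential maximal theorem. Outside measure $C\lambda^{-1/4}|I|$, the curves stay within $\lambda^{3/4}d(\zeta_I)$ of $\varphi(\zeta_I)$. Now argue as in (C2) inside that disc.

**(C4)** (Hall's lemma; see [1, 9].) The harmonic measure at $0$ of a relatively closed subset of $\mathbb D$ omitting $0$ is at least $c$ times the measure of its radial projection. Hence, if $H:\mathbb D\to\mathbb D$ is analytic and $\lambda>1$, then $|H|\ge|H(0)|^\lambda$ on every radius outside a set of measure $C/\lambda$.

**(C5)** (Pfluger; see [10, Chapter 9].) Let $T$ be a Jordan domain, $x\in T$, and $X\subset\partial T$ a Borel set. Suppose the curves in $T$ joining $D(x,\frac12\operatorname{dist}(x,\partial T))$ to $X$ have modulus at most $m$. Then the harmonic measure of $X$ at $x$ is at most $Ce^{-\pi/m}$.

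**Lemma 3.1.** *Suppose $\max_{|z|\le1}|g|=1$, and let $P_1,\dots,P_n$ be polynomials of degree at most $n$. There is a path from $0$ to a point $z'$ with $|z'|\ge1$ and $|g(z')|=1$, such that at each point $t$ of the path*

$$
|t|\le C,\qquad |g(0)|^C\le|g(t)|\le1,\qquad |P_i(t)|\ge c\max_{|z|\le|t|}|P_i(z)|,
$$

*and the length from $0$ to $t$ is at most $C|t|$.*

*Proof.* Let $W$ be the component of $\{|g|<1\}$ containing $0$. It is simply connected. Take $\varphi(0)=0$, so that $d(0)=1$. By Koebe's theorem, (C3) and (C4), the curves $\gamma_\theta$ have all the properties not involving the $P_i$, outside a set of measure $1/2$.

Let $a\ne0$ be a zero of some $P_i\not\equiv0$, and let $\eta$ be small. Consider the $\theta$ for which $\gamma_\theta$ meets $D(a,\eta|a|)$.

If $|a|\le1/2$, they have measure $O(\eta)$, by the distortion theorem for $\varphi^{-1}$ on the unit disc. If $|a|>1/2$, these curves cross the annulus $\eta|a|<|z-a|<|a|/2$, on which $|\varphi^{-1}|\ge c$. Cauchy–Schwarz in the metric $|dz|/|z-a|$ then bounds the measure by $C/\log(1/\eta)$.

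For small $\eta$ we can therefore avoid all these discs. Then $|t-a|\ge c(|t|+|a|)$ for every zero $a$, which gives the bound for $P_i$. ∎

## 4. The key lemma

Let $n\ge1$ and let $F$ be any solution of $F^{(n)}=g$. Where $Fg\ne0$, put

$$
L=|F/g|^{1/n},\qquad \sigma=\max_{1\le j\le n}|F^{(j)}/F|^{1/j},\qquad K=\sigma L\ge1 .
$$

The quantities $K$ and $\sigma r$ are invariant under rescaling. For a large parameter $U$, put

$$
\alpha=\frac1{200n},\qquad \Delta=U^\alpha,\qquad \Lambda=U^{1-\alpha/4},\qquad h=U^{-1+\alpha/2}.
$$

**Lemma 4.1.** *Fix $q\ge2$ and $Q\ge3$, and let $U$ be large in terms of $n,q,Q$. Suppose*

$$
F(0)=1,\qquad |g(0)|=1,\qquad K(0)\le U^q,\qquad r(0)\ge U^{-q-2}. \tag{4}
$$

*Let $\Omega$ be the component containing $0$ of the set where*

$$
|z|<U^{41},\quad \operatorname{Re}F>1-h,\quad |F|<Q,\quad e^{-\Lambda}<|g|<e^\Delta,\quad |F^{(j)}|<e^{2\Delta}\ \ (1\le j<n).
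$$

*Then some $w\in\partial\Omega$ satisfies one of the following:*

- *(i) $|g(w)|=e^\Delta$ and $K(w)\le U$;*
- *(ii) $|F(w)|=Q$.*

*Proof.* Suppose not. Constants may depend on $n,q,Q$.

Let $W$ be the union of $\Omega$ and its bounded complementary components. Then $W$ is simply connected and $\partial W\subset\partial\Omega$. By the maximum principle, all the defining inequalities except the lower bound for $|g|$ hold in $W$.

Take a conformal map $\varphi:\mathbb D\to W$ with $\varphi(0)=0$. Since $\partial W$ is piecewise analytic, $\varphi$ extends continuously to $\overline{\mathbb D}$. Taylor's formula with (4), and Cauchy's estimate, give

$$
d(0)\ge U^{-q-3},\qquad |F^{(j)}(\varphi(\zeta))|\le Cd(\zeta)^{-j}\quad(0\le j\le n). \tag{5}
$$

In particular $d(0)\le C$.

**Step 1: boundary values.** By (C2) and (C3), outside a set $Y$ with $|Y|\le CU^{-10}$, the curve $\gamma_\theta$ has length at most $CU^{40}$, and its part with $1-|\zeta|\le2^{-\Delta^2}$ has length at most $e^{-3\Delta}$. Let $w$ be the endpoint of such a curve. Then $|w|<U^{41}$ and $|F^{(j)}(w)|\le U^Ce^\Delta<e^{2\Delta}$.

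Suppose $|g(w)|=e^\Delta$, and consider the final piece of the curve of length $\ell=e^{-\Delta/n}<d(0)$. At least half of this length comes from $1-|\zeta|\ge2^{-\Delta^2}$. By (C1), this piece contains a point with $d\ge c\ell/\Delta^2$. Apply (5) and Taylor's formula from that point, using $|g|\le\ell^{-n}$. We get $|F^{(j)}(w)|\le C\Delta^{2n}\ell^{-j}$. Hence $K(w)\le C\Delta^{2n}\le U$, which is alternative (i).

So for $\theta\notin Y$ the endpoint satisfies $\operatorname{Re}F=1-h$ or $|g|=e^{-\Lambda}$. Let $E$ be the set of all $\theta$ whose endpoint has $|g|=e^{-\Lambda}$. Let $\omega$ and $\omega_Y$ be the Poisson integrals of the indicators of $E$ and $Y$. Put $v=\operatorname{Re}F\circ\varphi-1+h$, so that $0\le v\le Q$ and $v(0)=h$. Then

$$
\log|g\circ\varphi|\le\Delta-\Lambda\omega,\qquad v\le Q(\omega+\omega_Y),\qquad |E|=\omega(0)\le\Delta/\Lambda. \tag{6}
$$

We shall show that $v(0)\le C(\log U)^3/\Lambda$. This is a contradiction, since $h\Lambda=U^{\alpha/4}$.

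**Step 2: stopping arcs.** Put $\beta=\Delta^2/\Lambda$. For almost every $\theta\in E$, the function $\omega$ has non-tangential limit 1. So there is a smallest dyadic arc $I(\theta)\ni\theta$ with $\omega(\zeta_{I(\theta)})\le\beta$. Call these arcs *stopping arcs*.

Let $I=I(\theta)$. By Harnack's inequality, $\omega\ge c\beta$ on the arc $(1-|I|)I$ and on the radial segment from $(1-|I|)e^{i\theta}$ to $e^{i\theta}$. By (6),

$$
|g\circ\varphi|\le e^{-c\Delta^2}\quad\text{on this arc and this segment.} \tag{7}
$$

The subharmonic function $\log|g\circ\varphi|+n\log|\varphi'|$ is at least $-C\log U$ at $0$. On the circle $|\zeta|=1-|I|$ it is at most $C+n\log(1/|I|)$, by (5). On the arc $(1-|I|)I$ this bound improves by $c\Delta^2$, by (7). The mean value inequality gives

$$
|I|\Delta^2\le C\log U+C\log(1/|I|).
$$

Hence $|I|\Delta^2\le C\log U$, this being trivial when $|I|<1/U$. Since $|E\cap I|\le C|I|\omega(\zeta_I)$, every stopping arc satisfies

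$$
|E\cap I|\le C\beta|I|\le \frac{C\log U}{\Lambda}. \tag{8}
$$

**Step 3: where $v$ can be large.** For a dyadic arc $I$, put

$$
X_I=\{\theta\in I:\ |\varphi(e^{i\theta})-\varphi(\zeta_I)|\ge\Delta^{50}d(\zeta_I)\}.
$$

Let $Y'$ be the union of $Y$ and all dyadic arcs with $\omega_Y(\zeta_I)>\beta$. The weak type maximal inequality gives $|Y'|\le CU^{-9}$.

Let $\theta\in E\setminus Y'$ and $I=I(\theta)$. By (6), $v(\zeta_I)\le2Q\beta$. The function $F-1+h$ has positive real part in $W$, so Carathéodory's inequality gives

$$
|F^{(j)}(\varphi(\zeta_I))|\le C\beta d(\zeta_I)^{-j}\qquad(1\le j<n).
$$

Apply Taylor's formula from $\varphi(\zeta_I)$ to $\varphi(e^{i\theta})$, along the image of the arc and segment in (7). The remainder is at most $U^Ce^{-c\Delta^2}$. If $\theta\notin X_I$, we obtain

$$
v(e^{i\theta})\le C\beta\Delta^{50(n-1)}\le C\beta U^{1/4}.
$$

The same bound holds if $I$ has generation at least $\Delta^2$. In that case the image of the segment has length at most $e^{-3\Delta}$, while $|F'|\le e^{2\Delta}$.

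Since $C\beta U^{1/4}|E|\le1/\Lambda$, it follows that

$$
v(0)\le\frac2\Lambda+Q\sum_I|E\cap X_I|, \tag{9}
$$

where the sum is over stopping arcs of generation less than $\Delta^2$.

**Step 4: univalence.** Call a dyadic arc *heavy* if $|X_I|\ge U^{-10}|I|$. Let $b$ be the largest integer with $2^b\le\Delta^5$. We claim that each dyadic arc $J$ contains at most $C\log U$ heavy arcs of measure $2^{-j}|J|$, for each $0\le j\le b$.

Let $I$ be a dyadic subarc of this measure, and put $\rho=C4^bd(\zeta_J)$. By (C1), $|\varphi-\varphi(\zeta_J)|\le\rho$ on $D(\zeta_I,|I|/2)$. On $X_I$, however,

$$
|\varphi-\varphi(\zeta_J)|\ge c\Delta^{50}4^{-b}d(\zeta_J)-\rho>2\rho .
$$

Let $T_I$ be the intersection of $\mathbb D$ with the disc of radius $10|I|$ about the midpoint of $I$. Let $a_I\rho^2$ be the area of the part of $\varphi(T_I)$ in the annulus $\rho<|z-\varphi(\zeta_J)|<2\rho$. Every curve in $T_I$ from $D(\zeta_I,|I|/2)$ to $X_I$ has an image that crosses this annulus. So these curves have modulus at most $a_I$.

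On $I$, harmonic measure in $T_I$ at $\zeta_I$ is comparable to length divided by $|I|$. Thus (C5) gives $|X_I|\le C|I|e^{-\pi/a_I}$, and a heavy arc has $a_I\ge c/\log U$. The $T_I$ of one generation have bounded overlap and $\varphi$ is injective, so $\sum a_I\le C$. This proves the claim.

Now split the sum in (9) into three parts.

- Arcs that are not heavy contribute at most $C\Delta^2U^{-10}$.
- There are at most $C(\log U)^2$ heavy arcs of generation at most $b$. By (8), the stopping arcs among them contribute at most $C(\log U)^3/\Lambda$.
- In each later generation, the heavy arcs have total measure at most $C2^{-b}\log U$. By (8), these generations together contribute at most $C\beta\Delta^22^{-b}\log U\le1/\Lambda$.

Thus $v(0)\le C(\log U)^3/\Lambda$, which is the required contradiction. ∎

## 5. Moves

**Theorem 5.1.** *Let $n\ge0$, $A\ge2$ and $\varepsilon>0$. There is $C=C(n,A,\varepsilon)$ with the following property. For every chain with $|g(0)|=r(0)=1$, there is a path from $0$ to a point $z'$, $(n,\varepsilon)$-controlled with constant $C$, such that*

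$$
|g(z')|\ge A,\qquad V_n(z')\ge A,\qquad M_i\ge1/C\ \text{ on the path}\quad(0\le i\le n).
$$

A rescaled copy of such a path is called an *$n$-move with factor $A$*. It can start at any $z$ with $g(z)\ne0$. It has length at most $Cr(z)$, it satisfies $M_i\ge V_i(z)/C$, and it multiplies each of $V_0,\dots,V_n$ by at least $A$. By (2), $r(z')\le Cr(z)$.

For $n=0$, Schwarz's lemma gives $\rho\le2(A+1)$ with $\max_{|z|\le\rho}|g|=A$. Lemma 3.1 then provides the move. On this move $|g|\le A$, with equality at the end.

For the rest of this section, let $n\ge1$ and assume Theorem 5.1 for $n-1$. We may take $\varepsilon\le1/(10n^2)$. Constants may now depend on $\varepsilon$ and $q$. In the next two lemmas, $F$ is any solution of $F^{(n)}=g$, not necessarily $G_n$.

### Short and long steps

**Lemma 5.2 (short step).** *Suppose $\tau=\sigma(z)r(z)$ is sufficiently small. Along an $(n-1)$-move with factor $4^n$ from $z$ to $z'$, we have $|F/F(z)-1|\le C\tau$. Moreover,*

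$$
\sigma(z')\le(1+C\tau)\max\{\sigma(z),1/L(z')\},\qquad L(z')\le L(z)/2,\qquad K(z')\le\max\{K(z),2\}.
$$

*Proof.* We have $r(z)/L(z)\le\tau$. Taylor's formula and Lemma 2.1, rescaled, give the first assertion. For $1\le j<n$ they also give

$$
\left|\frac{F^{(j)}(z')}{F(z)}\right|\le(1+C\tau)\sigma(z)^j+C\tau^{n-j}\left|\frac{g(z')}{F(z)}\right|^{j/n}.
$$

The remaining assertions follow, since $|g(z')|\ge4^n|g(z)|$. ∎

**Lemma 5.3 (long step).** *Assume (4), with $U$ large. There is a path from $0$ to a point $z'$, $(n-1,\varepsilon)$-controlled with constant $e^{O(\Lambda)}$, on which $|F|\ge1/2$ and $M_i\ge e^{-O(\Lambda)}$ for $i<n$. At the end, $K(z')\le U$, $V_{n-1}(z')\ge e^{-O(\Lambda)}$, and one of the following holds:*

- *(I) $|g(z')|\ge e^\Delta$ and $|F(z')|\ge1-2h$;*
- *(II) $|g(z')|\ge U^{-C}$ and $|F(z')|\ge2$.*

*Proof.* **What to do if $r$ becomes very small.** Fix $\lambda\ge1$. Suppose that at a point $y$ the numbers $|g|^{\pm1}$, $|F|^{\pm1}$ and $\sigma$ are at most $e^{\lambda\Lambda}$. Suppose also that $r(y)=e^{-\lambda'\Lambda}$, where $\lambda'$ is large in terms of $\lambda,n,\varepsilon$.

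Make short steps from $y$ until $|g|\ge e^{(n+2)\lambda\Lambda}$. This takes $O(\lambda\Lambda)$ steps, and each multiplies $r$ by at most $C$. By induction and Lemma 5.2, each step starts with $\sigma\le e^{O(\lambda\Lambda)}$, $r\le1$ and $\sigma r\le e^{-\Lambda}$. So the steps are legitimate, and $F$ changes by a factor $1+O(\Lambda e^{-\Lambda})$. At the end $1/L\ge\sigma(y)$, so Lemma 5.2 gives $K\le2$. If $|F(y)|\ge1-h$, we have reached outcome (I). Call this procedure a *descent*.

**First leg.** Apply Lemma 4.1, with $Q=Q(n)$ to be chosen below. On $\overline\Omega$ the bounds needed for a descent hold with $\lambda=1$. Let $\delta=e^{-\lambda'\Lambda}$ be the corresponding radius. Follow a path in $\overline\Omega$ from $0$ to $w$, stopping early if $r$ falls to $\delta$.

Take a square grid of mesh $\delta/1000$. Using a simple chain of squares that meet the path, replace the path by a polygon with the same endpoints and length $O(U^{82}/\delta)$. The polygon lies within $\delta/100$ of the original path. By (2) and Taylor's formula, on the polygon $r\ge\delta/2$, $|g|^{\pm1}\le2e^\Lambda$ and $|F|\ge1/2$.

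If we stopped early, finish with a descent. If we reached $w$ and alternative (i) holds, we have outcome (I).

**Second leg.** It remains to treat the case $|F(w)|=Q$, $r(w)\ge\delta$. Let $P$ be the Taylor polynomial of $F$ at $w$ of degree less than $n$. Let $m(\rho)$ and $\mu(\rho)$ be the maxima of $|P|$ and $|g|$ on $\overline{D(w,\rho)}$. Fix a small $\kappa=\kappa(n)$. By continuity there is $\rho$ with

$$
\rho^n\mu(\rho)=\kappa\, m(\rho).
$$

Apply Lemma 3.1 to $g$ and $P$, rescaled to this disc. At a point $t$ of the resulting path, with $x=|t-w|\le C\rho$, we have

$$
|P(t)|\ge c\,m(x),\qquad |F(t)-P(t)|\le C\mu(\rho)x^n\le C\kappa\, m(x).
$$

The last inequality uses $\deg P<n$. For small $\kappa$, therefore, $|F(t)|\ge c\,m(x)\ge cQ$, with $c=c(n)$. Choose $Q$ so that $cQ\ge2$.

At the endpoint $z'$, the value $|F(z')|$ is comparable to $m(\rho)$. Also $|g(z')|=\mu(\rho)$ and $|F^{(j)}(z')|\le Cm(\rho)\rho^{-j}$. Hence $K(z')\le C$.

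We next bound $\rho$ and $\mu(\rho)$. If $\rho\ge U^{41}$, then $\mu(\rho)\ge|g(0)|=1$, and so $\rho^n\le m(\rho)\le Ce^{2\Delta}\rho^{n-1}$. If $\rho<U^{41}$, then $\mu(\rho)\ge\kappa U^{-41n}$. In both cases $\rho\le Ce^{2\Delta}$ and $\mu(\rho)\ge U^{-C}$. Furthermore, either $\rho\le\delta$ and $\mu(\rho)\le2e^\Delta$, or $\mu(\rho)\le m(\rho)\delta^{-n}$. So $\mu(\rho)\le e^{O(\Lambda)}$.

Consequently $|g|^{\pm1}$, $|F|^{\pm1}$ and $\sigma$ are at most $e^{O(\Lambda)}$ on the second leg. Choose a corresponding descent radius $\delta'=e^{-O(\Lambda)}<\delta$. If $r$ falls to $\delta'$, stop and finish with a descent. Otherwise we reach $z'$, with outcome (II).

**The bounds along the path.** On both legs, $r$ and $|g|$ are at least $e^{-O(\Lambda)}$. The moves of a descent increase $V_0,\dots,V_{n-1}$. This gives the bounds for $M_i$ and $V_{n-1}$.

The total length is at most $e^{O(\Lambda)}$. Also $|g|\le e^{O(\Lambda)}$, except possibly on the last move of a descent. That move starts with $|g|^{\pm1}\le e^{O(\Lambda)}$ and $r\le1$, so it is itself controlled with constant $e^{O(\Lambda)}$. Hence so is the whole path. ∎

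### Summing the losses

**Proposition 5.4.** *Let $F=G_n$ and $p\ge1$. Suppose that $U_0=\log|g(z_0)|$ is large in terms of $n,p,\varepsilon$, and that at $z_0$*

$$
|F|\ge1/U_0,\qquad |F^{(j)}|\le U_0^p\big(|g|^{j/n}+|F|\big)\quad(1\le j<n). \tag{10}
$$

*Then there is a path from $z_0$ to a point $z'$ such that:*

- *it is $(n,\varepsilon)$-controlled with constant $1$, and has length at most $|g(z_0)|^{-1/(n+1/4)}$;*
- *$V_n(z')\ge1$ and $|g(z')|\ge|g(z_0)|^{1-\varepsilon}$;*
- *on the path, $|F|\ge|F(z_0)|/10$ and $M_i\ge c\min\{1,V_{n-1}(z_0)\}$ for $i<n$.*

*Proof.* Write $F=\tilde F+\Pi$, where $\Pi$ is a polynomial of degree less than $n$ with $\Pi(z_0)=0$, and

$$
|\Pi^{(j)}(z_0)|\le U_0^p|F(z_0)|,\qquad |\tilde F^{(j)}(z_0)|\le U_0^p|g(z_0)|^{j/n}\qquad(1\le j<n).
$$

On a path of the stated length, $|\Pi|\le|F(z_0)|/10$. It therefore suffices to keep $|\tilde F|\ge|F(z_0)|/4$. From now on write $F$ for $\tilde F$, leaving $G_0,\dots,G_{n-1}$ unchanged. Then $K(z_0)\le U_0^q$, where $q=p+1$.

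We construct points $z_k$ with $K(z_k)\le U_k^q$, where $U_k=\log|g(z_k)|$. Stop as soon as $V_n(z_k)\ge1$. Otherwise proceed as follows, using $\varepsilon/2$ in place of $\varepsilon$.

- If $\sigma(z_k)r(z_k)\le U_k^{-2}$, make a short step.
- If not, rescale by $L(z_k)$ and divide by $F(z_k)$. Then (4) holds with $U=U_k$. Make a long step.

At the start of a long step, $r/L\ge U_k^{-q-2}$ and $|F|(r/L)^n=V_n<1$. Hence

$$
|F(z_k)|\le U_k^C\quad\text{at the start of every long step.} \tag{11}
$$

For the moment, consider only the steps up to the first index with $U_k<U_0/2$, if there is one. These steps preserve the condition on $K$. Put

$$
\Psi_k=\log|F(z_k)|-U_k^{-\alpha/4}.
$$

The three kinds of step have the following effects.

| Step | Change in $\log\lvert F\rvert$ | Change in $U_k$ | Change in $-U_k^{-\alpha/4}$ |
|---|---|---|---|
| short | $\ge-CU_k^{-2}$ | $\ge1$ | $\ge cU_k^{-1-\alpha/4}$ |
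| long (I) | $\ge-3U_k^{-1+\alpha/2}$ | $\ge U_k^\alpha$ | $\ge cU_k^{-1+3\alpha/4}$ |
| long (II) | $\ge\log2$ | $\ge-C\log U_k$ | $\ge-1/10$ |

So $\Psi_k$ increases at every step, and by at least $1/2$ at a step of type (II). In particular, $|F(z_k)|\ge|F(z_0)|/2$. This gives $|F|\ge|F(z_0)|/4$ along the steps.

Let $x\ge U_0/2$. By (11) and the bound $\Psi_0\ge-C\log x$, only $O(\log x)$ steps of type (II) start with $U_k\le x$. These are the only steps starting in that range that can decrease $U_k$, and each loses $O(\log x)$. Applying this after the last index $k'\le l$ with $U_{k'}\ge U_k$, we obtain

$$
U_l\ge U_k-O(\log^2U_k)\qquad(l\ge k). \tag{12}
$$

Thus $U_l$ never falls below $U_0/2$. Also, once $U_l$ exceeds $2x$ it never returns to $x$. Since all steps not of type (II) gain at least 1, only $O(x)$ indices have $U_l\le x$.

Below, $o(1)$ denotes a quantity that is uniformly small when $U_0$ is large. For a short step, $r(z_k)\le e^{-U_k/n}$. For a long step, $L(z_k)$ lies within a factor $U_k^C$ of $e^{-U_k/n}$. So step $k$ has length at most $e^{-(1/n-o(1))U_k}$. By (12) and the count of indices,

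$$
\text{the total length after }z_k\text{ is at most }e^{-(1/n-o(1))U_k}. \tag{13}
$$

The process must stop, since otherwise $z_k$ would converge while $|g(z_k)|\to\infty$. Let $z'$ be the last point. The assertions about the length and about $g(z')$ follow from (13) and (12).

On a long step, $M_i\ge e^{-o(U_k)}|g(z_k)|L(z_k)^i\ge1$ for $i<n$. Likewise $V_{n-1}\ge1$ at its end. Short steps increase $V_{n-1}$. With (3), this gives the bound for $M_i$.

Finally, let $t$ lie on step $k$, and let $s_k(t)$ be the remaining length within that step. Both kinds of step satisfy

$$
|g(t)|\le e^{o(U_k)}\min\{e^{U_k/(2n)}s_k(t)^{-n+1/2},\ e^{(1+\varepsilon/2)U_{k+1}}\}.
$$

The first bound shows that $|g(t)|s_k(t)^{n+1/2}=o(1)$. The second, with (13), shows that $|g(t)|(s(t)-s_k(t))^{n+1/2}=o(1)$. The second, with (12), also gives $|g(t)|\le|g(z')|^{1+\varepsilon}$. So the path is controlled as claimed. ∎

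**Remark 5.5.** Suppose the path of Proposition 5.4 is appended to an $(n-1,\varepsilon)$-controlled path ending at $z_0$. The result is $(n,3\varepsilon)$-controlled, with a constant depending only on $n$ and the earlier constant. This follows from $1+\varepsilon\le(n+\frac12)/(n+\frac14)$ and $(1+\varepsilon)/(1-\varepsilon)\le1+3\varepsilon$.

### Completion of the proof of Theorem 5.1

Let $F=G_n$. First move along a segment to a maximum point of $|F|$ on $|z|\le1/10$, and renormalise there. By (2), this changes only the constants, and requires replacing $A$ by $CA$. By Cauchy's estimate and Taylor's formula, we may now assume

$$
B:=|F(0)|\ge c,\qquad |F^{(j)}(0)|\le CB\quad(j\le n).
$$

Fix $U$ large in terms of $n,A,\varepsilon$. The constant in the theorem may depend on $U$.

**A way to finish.** Suppose we have reached a point $z$ by a path of bounded length, on which $|g|\le e^U$ and all $V_i$ are bounded below. Suppose also that, for some $d>0$,

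$$
|g(z)|\ge A,\qquad |g|\le e^U\text{ on }D(z,d),\qquad |g(z)|d^n\ge U^{2n}. \tag{14}
$$

Decrease $d$ so that the last inequality is an equality. Make 0-moves with factor 2 for as long as $r<dU^{-3/2}$. Any first $2U$ such moves stay in $D(z,d/2)$, where $|g|\le e^U$. So fewer than $2U$ moves occur.

At the end, $|g|\ge A$ and $V_n\ge U^{n/2}\ge A$. Along these moves $|g|\ge c$, and Cauchy's estimate gives $r\ge cde^{-U}$. The theorem follows in this case.

If $|g|\le e^U$ on $D(0,2U^2)$, one 0-move with factor $A$ leads to this situation, with $d=U^2$. So assume otherwise.

**Choice of a curve.** Let $W$ be the component containing $0$ of

$$
\{|z|<U^{30},\ |g|<e^U,\ |F|<Be^{2U}\}.
$$

It is simply connected. Take $\varphi(0)=0$, so that $d(0)\le2U^2$. By (C2)–(C4), outside a set of $\theta$ of measure $O(U^{-2})$, the curve $\gamma_\theta$ has these properties:

- $s(\varphi(\zeta))\le CU^{20}d(\zeta)$ whenever $1-|\zeta|\ge2^{-U^2}$;
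- the remaining part has length at most $e^{-U}$;
- $|g|\ge e^{-U^3}$ and $|F|\ge Be^{-2U^3}$ throughout.

Such a curve has length at most $CU^{22}$, and $|F^{(j)}|\le U^C(B+e^U)$ on it for $0\le j\le n$. It must therefore end at a point where $|g|=e^U$.

The boundary values of $\log|F\circ\varphi/B|$ are at most $2U$ and have non-negative mean. So $|F|\ge B/e$ at the endpoint for a set of $\theta$ of measure at least $1/(2U+1)$. Fix a curve with all these properties. Let $\delta>0$ be a small constant, to be chosen in Case 2.

**Case 1: $r>\delta$ on the whole curve.** All $V_i$ are then bounded below on it. We are done if (14) holds at some point $\varphi(\zeta)$ of the curve with $d=d(\zeta)$. Otherwise the listed properties give

$$
|g|\le\min\{e^U,U^Cs^{-n}\}
$$

along the curve, with $C=C(n)$. At its endpoint $z_0$, it follows that $|R_i(z_0)|\le U^Ce^{(1-i/n)U}$ for $1\le i<n$. The Taylor polynomials are at most $U^CB$ there. So (10) holds, with $p=p(n)$, for the chain $G_i/A$.

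**Case 2: there is a first point $y$ with $r(y)=\delta$.** At $y$ we have $c\le|g|\le e^U$, $|F|\ge cB$ and $|F^{(j)}|\le CB$. These constants depend on $U$ but not on $\delta$.

Make an $(n-1)$-move with factor $A'$ from $y$ to a point $z_0$. Choose $A'$ large in terms of $U$, and then $\delta$ small in terms of $A'$ and $U$. Lemma 2.1, rescaled, gives $|F-F(y)|\le|F(y)|/2$ on the move, and

$$
|F^{(j)}(z_0)|\le CB+|g(z_0)|^{j/n}\qquad(1\le j<n),
$$

with $C$ independent of $A'$. Since $A'$ is large, (10) again holds for the chain $G_i/A$.

In both cases the path to $z_0$ is $(n-1,\varepsilon)$-controlled. All $M_i$ are bounded below on it, and so is $V_{n-1}(z_0)$. Apply Proposition 5.4 to the chain $G_i/A$, and use Remark 5.5. This proves Theorem 5.1 with $3\varepsilon$ in place of $\varepsilon$, which suffices. ∎

## 6. All derivatives at once

The last ingredient lets us add one more derivative to the chain.

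**Lemma 6.1.** *Let $G_0=g,\dots,G_n$ be a chain, with $n\ge1$. Suppose the shorter chain $G_1,\dots,G_n$ is normalised at $0$: that is, $|G_1(0)|=1$, and the radius $r$ defined by $G_1$ equals $1$ there. Let $y$ be a generic point at $0$ for the shorter chain.*

*Then there are points $z_k$ with $|g(z_k)|\to\infty$, and paths $\Gamma_k$ of length $\ell_k$ from $y$ to $z_k^*$, such that, in arc length parametrisation,*

$$
|G_i(\Gamma_k(t))|\ge c(1+t)^i,\qquad V_i(z_k)\ge c(1+\ell_k)^i\qquad(1\le i\le n).
$$

*Here $c=c(n)$, and $V_i$ and $z_k^*$ refer to the full chain.*

*Proof.* Put $B_i=\max_{|z|\le1}|G_i|$ for $i\ge1$. Cauchy's estimate and Taylor's formula give $B_i\ge c$ and $B_i\le CB_{i+1}$. Also $|G_i(y)|\ge cB_i$, $|g(y)|\le C$ and $\max_{|z|\le1}|g|\ge1/2$.

**Step 1.** Fix a small $\kappa=\kappa(n)$. If $|g(y)|\ge\kappa$, put $x=y$. Otherwise choose $\rho\le2$ with $\max_{\overline{D(y,\rho)}}|g|=\kappa$. Apply Lemma 3.1 on this disc, with the Taylor polynomials of the $G_i$ at $y$. The remainders are $O(\kappa)$.

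In either case we reach a point $x$ with $\kappa\le|g(x)|\le C$, by a path of length at most $C$ on which $cB_i\le|G_i|\le CB_i$ for $i\ge1$.

**Step 2.** We join $x$ to a point $z_0$ with $|g(z_0)|\ge c$ and $V_n(z_0)\ge c$, by a path of length at most $C$ on which all $M_i\ge c$.

Choose $A$ large in terms of $n$, and then $\delta$ small in terms of $A$. If $r(x)\ge\delta$, take $z_0=x$. Otherwise make a 0-move with factor $A$ from $x$ to a point $w_0$. For small $\delta$ its length is at most $A^{-2}$. Put $\varepsilon=3^{-n}/(10n^2)$. The move is $(0,\varepsilon)$-controlled with a constant independent of $A$.

Suppose inductively, for some $1\le i\le n$, that we have a path from $x$ to $w_{i-1}$ with these properties:

- it is $(i-1,3^{i-1}\varepsilon)$-controlled, with a constant independent of $A$;
- $V_{i-1}(w_{i-1})\ge1$;
- its length tends to $0$ and $|g(w_{i-1})|\to\infty$, uniformly as $A\to\infty$.

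For $k\ge i$, the remainder $R_k$ based at $x$ is at most $C\int s^{-1/2}ds=o(1)$. So $G_k=(1+o(1))G_k(x)$ along the path. For $1\le k<i$, Lemma 2.1 gives

$$
|G_k(w_{i-1})|\le CB_i+C|g(w_{i-1})|^{1-k/i}.
$$

Thus (10) holds at $w_{i-1}$ for the chain $G_0,\dots,G_i$, with $p=1$. Proposition 5.4 and Remark 5.5 extend the path to a point $w_i$ and continue the induction. On the new piece, $M_0,\dots,M_i$ are bounded below by the proposition. The functions $G_k$ with $k>i$ are bounded below on it by the next stage of the induction. Take $z_0=w_n$.

**Step 3.** Make successive $n$-moves with factor 2, through points $z_0,z_1,\dots$. Then $|g(z_l)|\ge c2^l$, and $V_n(z_l)$ increases. So for $l\le k$,

$$
r(z_l)\le C2^{-l/n}V_n(z_k)^{1/n}.
$$

Hence the length from $x$ to the end of the move starting at $z_k$ is at most $CV_n(z_k)^{1/n}$. On that move, (3) gives

$$
M_i\ge cV_i(z_k)\ge cV_n(z_k)^{i/n}.
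$$

The same estimates hold with that move replaced by the segment $[z_k,z_k^*]$. Apply Lemma 2.3 to the path from $x$ to $z_k^*$, and prefix the path from Step 1. ∎

**Proof of Theorem 1.** Let $N\ge0$ and $f^{(N)}(a)\ne0$. Put $m=|f^{(N)}(a)|$. Let $\rho$ and $a^*$ be the radius and a generic point at $a$ for the chain $f^{(N)},\dots,f$. Apply Lemma 6.1, with $n=N+1$, to

$$
G_i(z)=\frac{f^{(n-i)}(a+\rho z)}{m\rho^{i-1}} .
$$

In the original coordinates, this gives points $b_k$ and paths $\Gamma_k$ from $a^*$ to $b_k^*$, of length $\ell_k$, such that

$$
|f^{(j)}(\Gamma_k(t))|\ge c_N\,m(\rho+t)^{N-j}\qquad(0\le j\le N). \tag{15}
$$

Here $c_N$ depends only on $N$. Let $m_k'$ and $\rho_k'$ be the modulus and radius of $f^{(N+1)}$ at $b_k$. Then

$$
m_k'\to\infty,\qquad m_k'(\rho_k')^i\ge c'(1+\ell_k)^i\quad(1\le i\le N+1), \tag{16}
$$

with $c'>0$ independent of $k$. Also $\ell_k\to\infty$, because $f^{(N+1)}(b_k^*)\to\infty$.

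We construct points $a_N$, with associated numbers $m_N,\rho_N$, and an initial part of $\Gamma$ of length $T_N\ge N$ ending at $a_N^*$, such that

$$
c_Nm_N\ge2^N,\qquad c_Nm_N\rho_N^i\ge2^N(1+T_N)^{i-1}\quad(1\le i\le N). \tag{17}
$$

To start, choose $a_0$ with $|f(a_0)|$ large and put $T_0=0$. Given $a_N$, append one of the paths $\Gamma_k$ and put $a_{N+1}=b_k$. By (16), the conditions for $N+1$ hold if $k$ is large enough.

Let $j<N$ and $i=N-j$. On the part of $\Gamma$ between $T_N$ and $T_{N+1}$, (15) and (17) give

$$
|f^{(j)}(\Gamma(T_N+t))|\ge2^N\max\{(1+T_N)^{i-1},t^i\}\ge(T_N+t)^{N-j-1}.
$$

Letting $N\to\infty$ proves the limit in Theorem 1. Since $f(\Gamma(t))\to\infty$, the path tends to infinity. Finally, $|\Gamma(t)|\le t+|\Gamma(0)|$, so (1) follows. ∎
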